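\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}

\title{Webs and the cost of a Temperley--Lieb immanant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temperley--Lieb immanants, webs, permanent, exponential time hypothesis}

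\begin{document}
\begin{abstract}
We show that the cost of evaluating the Temperley--Lieb immanant of a noncrossing matching is, up to polynomial factors, exponential in the sum of the reciprocal heights of its arcs. The lower bound is unconditional for a natural class of determinantal formulas, and holds for all algorithms under a circuit form of the exponential time hypothesis. Logarithmically many short arcs do not suffice for polynomial time unless FPT $=$ \#W[1].
\end{abstract}

\maketitle

Let $M$ be a noncrossing perfect matching of $[2k]:=\{1,\dots,2k\}$, viewed as a basis diagram of the Temperley--Lieb algebra ${\rm TL}_k(2)$. For a permutation $w$ of $[k]$, let $f_M(w)$ be the coefficient of $M$ in the image of $w$ under the homomorphism sending the $i$th simple transposition to $t_i-1$, where $t_i$ is the $i$th generator. Rhoades and Skandera \cite{RS} defined the {\sl Temperley--Lieb immanant} of a $k\times k$ matrix $X=(x_{ij})$ by
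$$\Imm_M(X)=\sum_w f_M(w)\,x_{1,w(1)}\cdots x_{k,w(k)}.$$
These polynomials are dual canonical basis elements, and they are the partition functions of the double dimer model with prescribed boundary connections. The determinant is one of them. One would like to know which of the others can be computed efficiently.

A first guess is that the answer depends on the number $s(M)$ of {\sl short arcs} $\{i,i+1\}$ of $M$. The recent paper \cite[\S 6.4]{TL} asks whether the immanants of a family of matchings with logarithmically many short arcs can be computed in polynomial time. We answer this question by finding the cost of every Temperley--Lieb immanant, up to a constant in the exponent and a polynomial factor.

The {\sl height} of an arc $\alpha\in M$ is the largest number of arcs in a nested chain whose outermost member is $\alpha$. Thus the short arcs are the arcs of height one. The {\sl harmonic weight} of $M$ is
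$$H(M)=\sum_{\alpha\in M}\frac{1}{{\rm height}(\alpha)}.$$
Figure~\ref{fig:example} shows our running example.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.7]
\foreach \pt in {1,...,12} {\fill (\pt,0) circle (2.5pt); \node at (\pt,-.5) {\small \pt};}
\foreach \xl/\rad/\hgt in {1/2.5/2, 2/.5/1, 4/.5/1, 7/1.5/2, 8/.5/1, 11/.5/1}
{\draw (\xl,0) arc (180:0:\rad); \node at (\xl+\rad,\rad+.35) {\small $\hgt$};}
\end{tikzpicture}
\caption{A matching with its arcs labeled by their heights. It has $k=6$, $s(M)=4$ and $H(M)=5$.}\label{fig:example}
\end{figure}

The {\sl exponential time hypothesis} (ETH) implies that satisfiability of 3-CNF formulas with $n$ clauses cannot be decided in time $2^{o(n)}$ \cite{IPZ}. By {\sl circuit ETH} we mean the stronger hypothesis that, for some $\epsilon>0$ and all large $n$, this problem requires Boolean circuits of size $2^{\epsilon n}$. A {\sl family} is a sequence $(M_k)_{k\ge2}$ of noncrossing matchings in which $M_k$ has $k$ arcs and can be constructed in time polynomial in $k$. Input matrices are rational, and $|X|$ denotes the bit size of $X$.

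\begin{maintheorem}\label{thm:main1}
Given $M$ and $X$, one can compute $\Imm_M(X)$ in time $e^{2H(M)}|X|^{O(1)}$. Conversely, the following hold for every family $(M_k)$, even if $X$ is restricted to totally positive integer matrices.
\begin{enumerate}
\item Assume ETH. If $H(M_k)/\log k\to\infty$, then $\Imm_{M_k}$ cannot be computed in polynomial time.
\item Assume circuit ETH. If $H(M_k)/\log k$ is unbounded, then $\Imm_{M_k}$ cannot be computed in time $2^{cH(M_k)}|X|^{O(1)}$, where $c>0$ does not depend on the family.
\item If $H(M_k)\ge k^{\delta}$ for some $\delta>0$ and all large $k$, then computing $\Imm_{M_k}$ is $\#{\rm P}$-hard.
\end{enumerate}
In particular, under circuit ETH, a family of Temperley--Lieb immanants is computable in polynomial time if and only if $H(M_k)=O(\log k)$.
\end{maintheorem}

A {\sl rainbow} of size $r$ consists of $r$ nested arcs whose endpoints are $2r$ consecutive points. Placing $\lceil\log_2k\rceil$ single arcs beside one large rainbow gives harmonic weight $O(\log k)$, so this family is easy. Now let $R_k$ consist of $\lceil\log_2k\rceil$ rainbows side by side, with sizes summing to $k$ and differing by at most one. It also has logarithmically many short arcs, but its harmonic weight has order $\log^2k$. So the answer to the question of \cite{TL} is negative. For this conclusion, an assumption weaker than ETH is enough.

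\begin{maintheorem}\label{thm:main2}
The immanants $\Imm_{R_k}$ cannot be computed in polynomial time unless ${\rm FPT}=\#{\rm W}[1]$.
\end{maintheorem}

Both directions of Theorem~\ref{thm:main1} rest on an idea of Fraser \cite{Fraser}. He merges the points of $M$ between consecutive short arcs, extends the resulting weighted dissection to a triangulation, and obtains an ${\rm SL}_k$ web which is dual to $M$ in the noncrossing basis. We read this duality as a rule for extracting one coefficient from one determinant. Counting the evaluations needed to extract it gives the algorithm. The same rule shows that three adjacent rainbows can simulate an average over ${\rm SU}(2)$ (Theorem~\ref{thm:triple}). The lower bounds come from finding many such triples in an arbitrary matching.

{\bf Previous work.} For the immanants of irreducible characters, work of Hartmann \cite{Hartmann}, B\"urgisser \cite{Burgisser} and others led to Curticapean's dichotomy \cite{Curticapean}, which is the model for Theorem~\ref{thm:main1}. The closest work in the Temperley--Lieb case is \cite{TL}, which studies in particular the zigzag immanant. We claim no novelty for the two ends of the scale, namely the existence of a $\#{\rm P}$-hard family and polynomial time for bounded $s(M)$. The latter follows quickly from Fraser's formula. Our contribution is the statistic $H$, together with upper and lower bounds for every matching.

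Kenyon and Wilson \cite{KW} found a single determinant for the tripartite pairings. The pairing between ${\rm SL}_2$ and ${\rm SL}_k$ invariants used by Fraser was developed in \cite{FLL}. Related factorizations of canonical basis vectors go back to Frenkel and Khovanov \cite{FK}.

{\bf Determinantal formulas.} For vectors $v_1,\dots,v_{2k}\in\CC^k$ and $\lambda_i=(a_i,b_i)\in\CC^2$, put
$$D(v,\lambda)=\det\begin{pmatrix}a_1v_1&\cdots&a_{2k}v_{2k}\\ b_1v_1&\cdots&b_{2k}v_{2k}\end{pmatrix}.$$
The immanant $\Imm_M$ has a homogeneous version $F_M(v)$, recalled in Section~\ref{secn:duality}. Let $\rho(M)$ be the least $N$ for which there is an identity
\begin{equation}\label{eq:rank}
F_M(v)=\sum_{i=1}^N\gamma_i\,D(v,\lambda^{(i)}),
\end{equation}
with $\gamma_i\in\CC$ and $\lambda^{(i)}\in(\CC^2)^{2k}$ independent of $v$. Every expansion in products of complementary minors has this form. For such formulas our result needs no hypothesis.

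\begin{maintheorem}\label{thm:main3}
For every noncrossing matching $M$ with $k$ arcs,
$$(k+1)^{-2}\,2^{H(M)/648}\ \le\ \rho(M)\ \le\ 2k^2\,e^{2H(M)}.$$
\end{maintheorem}

We have not tried to optimize the constants.

{\bf Organization.} Section~\ref{secn:duality} restates Fraser's duality and proves it in the form we need. Section~\ref{secn:upper} derives the upper bound. Section~\ref{secn:triple} proves the identity for three rainbows, and Section~\ref{secn:dismantle} shows how often it can be applied. Section~\ref{secn:permanents} uses it to write permanents as values of $F_M$. Section~\ref{secn:classification} deduces the three main theorems.

We write $[t^a]f$ for the coefficient of $t^a$ in $f$, and $e_1,e_2$ for the standard basis of $\CC^2$. An {\sl invariant} is an ${\rm SL}_2$-invariant polynomial in vectors of $\CC^2$.

\section{Duality as coefficient extraction}\label{secn:duality}

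\subsection{From immanants to one determinant}
Given vectors $\lambda_1,\dots,\lambda_n\in\CC^2$, put $\Delta_{ij}=\det(\lambda_i,\lambda_j)$.

\begin{definition}[Weighted dissections]
A {\sl weighted dissection} $\dd$ of $[n]$ is a multiset of chords $\{i<j\}$, no two of which cross. Chords may share endpoints. The multiplicity of a chord is its {\sl weight}. We let $\Delta_\dd$ be the product of the $\Delta_{ij}$ over this multiset.
\end{definition}

It is classical that the monomials $\Delta_\dd$ form a basis of the ring of invariants \cite{KungRota}. We write $c_\dd(f)$ for the coefficient of $\Delta_\dd$ in $f$. The multilinear members of the basis are indexed by noncrossing matchings. We use the same notation for any ordered ground set.

For a fixed $k\times2k$ matrix $v$, the polynomial $D(v,\cdot)$ is a multilinear invariant. Define
$$F_M(v)=\varepsilon_M\,c_M\big(D(v,\cdot)\big),\qquad \varepsilon_M=(-1)^{\ell(M)-\binom{k+1}2},$$
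where $\ell(M)$ is the sum of the left endpoints of $M$. This is linear in each column of $v$, and $F_M(gv)=\det(g)^2F_M(v)$ for $g\in{\rm GL}_k$.

\begin{lemma}\label{lem:minors}
Let $p_S(v)$ be the maximal minor of $v$ on a $k$-subset $S\subset[2k]$. The $F_M$ are the unique polynomials such that, for all $S$,
\begin{equation}\label{eq:minors}
p_S\,p_{[2k]\setminus S}=\sum_M F_M,
\end{equation}
where the sum is over the noncrossing matchings each of whose arcs has exactly one endpoint in $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the elements of $S$, and consider the monomial $\prod_{i\in S}a_i\prod_{i\notin S}b_i$. By Laplace expansion, its coefficient in $D$ is $(-1)^{\sigma-\binom{k+1}2}p_Sp_{[2k]\setminus S}$. It occurs in $\Delta_M$ exactly for the $M$ in the sum, with one minus sign for each right endpoint in $S$. The endpoints of an arc have opposite parity, so its coefficient there is $(-1)^{\sigma-\ell(M)}$. Hence the equations \eqref{eq:minors} say precisely that $D=\sum_M\varepsilon_MF_M\Delta_M$.
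\end{proof}

Number the boundary points of a Temperley--Lieb diagram so that $1,\dots,k$ correspond to rows $k,\dots,1$ of $X$, and $k+1,\dots,2k$ to columns $1,\dots,k$. Put $\widetilde X_{ij}=(-1)^{k-i}x_{k+1-i,j}$. The maximal minors of $(I\,|\,\widetilde X)$ are the minors of $X$, and on such matrices \eqref{eq:minors} is the expansion of a product of complementary minors into immanants \cite[Proposition 4.3]{RS}. Therefore
\begin{equation}\label{eq:immF}
\Imm_M(X)=F_M(I\,|\,\widetilde X).
\end{equation}

\begin{remark}\label{rmk:sums}
Suppose that after permuting columns, $v$ is block diagonal with blocks $v^j$ of sizes $k_j\times2k_j$. Then $D(v,\cdot)=\pm\prod_jD(v^j,\cdot)$, where the sign is that of an explicit permutation. The block $(1\ \,1)$ in columns $i<j$ contributes $\Delta_{ij}$. In particular, the polynomials $D(v,\cdot)$ span the multilinear invariants.
\end{remark}

\subsection{From dissections to smaller dissections}
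Call a vertex $i$ with $1<i<n$ an {\sl ear} of $\dd$ if every chord at $i$ ends at $i-1$ or $i+1$. If $n\ge3$, an ear exists. Indeed, take any vertex strictly beneath a shortest chord of length at least two, or take $i=2$ if there is no such chord.

\begin{lemma}[Merging and clipping]\label{lem:moves}
Let $f$ be an invariant which is homogeneous in each $\lambda_i$, of the same degree as $\Delta_\dd$.
\begin{enumerate}
\item Suppose $\{i,i+1\}\notin\dd$, and obtain $\dd'$ by identifying $i$ with $i+1$. Then $c_\dd(f)=c_{\dd'}(f')$, where $f'=f|_{\lambda_{i+1}=\lambda_i}$.
\item Suppose $i$ is an ear, with $\{i,i+1\}$ of weight $a$ and $\{i-1,i\}$ of weight $b$. Obtain $\dd'$ by removing $i$ and adding $a+b$ to the weight of $\{i-1,i+1\}$. Then $c_\dd(f)=c_{\dd'}(f')$, where
$$f'=[t^au^b]\,f|_{\lambda_i=t\lambda_{i-1}+u\lambda_{i+1}}.$$
\end{enumerate}
In both cases $f'$ has the same multidegree as $\Delta_{\dd'}$.
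\end{lemma}

\begin{proof}
The last assertion is immediate. By linearity we may take $f=\Delta_\ee$, where the weighted dissection $\ee$ has the same vertex degrees as $\dd$.

(1) If $\{i,i+1\}\in\ee$, then $\ee\ne\dd$ and $f'=0$. Otherwise $f'=\Delta_{\ee'}$, so it suffices to recover $\ee$ from $\ee'$. List the other vertices in the order $i-1,\dots,1,n,\dots,i+2$. Since $\ee$ has no crossings, every neighbor of $i$ weakly precedes every neighbor of $i+1$. The known degree of $i$ thus determines which chords at the merged vertex came from $i$.

(2) The substitution sends $\Delta_{i,i+1}$ to $t\Delta_{i-1,i+1}$ and $\Delta_{i-1,i}$ to $u\Delta_{i-1,i+1}$. Suppose first that $i$ is an ear of $\ee$. Then $f'=0$ unless its two weights are $a$ and $b$. In that case $f'=\Delta_{\ee'}$, and $\ee'=\dd'$ exactly when $\ee=\dd$.

Suppose instead that $m\ge1$ chords of $\ee$ join $i$ to vertices other than $i\pm1$. Then $\ee\ne\dd$ and $\{i-1,i+1\}\notin\ee$. Let $V$ consist of $i\pm1$ and the other neighbors of $i$, and let $\ee_0$ consist of the chords avoiding $i$. We have
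$$f'=\Delta_{i-1,i+1}^{\,a+b-m}\,\Delta_{\ee_0}\,h,$$
where $h$ is an invariant of the vectors indexed by $V$, of total degree $m$ in $\lambda_{i-1},\lambda_{i+1}$. Expand $h$ in the noncrossing basis on $V$. Each term contains $\Delta_{i-1,i+1}$ at most $m/2$ times. Every vertex of $V$ lies weakly on the same side of a chord of $\ee_0$ as $i$ does, so no chord of $\ee_0$ crosses a chord with both ends in $V$. We have therefore expanded $f'$ in the noncrossing basis. In each term, $\{i-1,i+1\}$ has weight at most $a+b-m/2$. Its weight in $\dd'$ is at least $a+b$, so $c_{\dd'}(f')=0$.
\end{proof}

\subsection{From matchings to monomials}
Let $s=s(M)$. Cutting $[2k]$ in the middle of each short arc gives $s+1$ intervals. Following \cite{Fraser} we call them {\sl color sets}, and we number them $0,\dots,s$. Every arc has a short arc weakly beneath it, so its endpoints have different colors.

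\medskip
{\bf Construction.} Merge each color set to a single vertex, and let $\xi_0,\dots,\xi_s$ be the corresponding vectors. Clip ears one at a time until only the vertices $0$ and $s$ remain. Suppose the $j$th clip removes $i$, whose current neighbors in the ground set are $p<q$. Let $a,b$ be the current weights of $\{i,q\}$ and $\{p,i\}$. Set
$$\mu_j=\min(a,b),\qquad \xi_i=\begin{cases}t_j\xi_p+\xi_q&\text{if }a\le b,\\ \xi_p+t_j\xi_q&\text{if }a>b.\end{cases}$$
Finally set $\xi_0=e_1$ and $\xi_s=e_2$. Giving each point of $[2k]$ the vector of its color defines a tuple $\lambda(t)$. Its entries are integer polynomials of degree less than $s$ in $t_1,\dots,t_{s-1}$.

\begin{proposition}[After Fraser]\label{prop:fraser}
We have $F_M(v)=\varepsilon_M\,[t^\mu]\,D(v,\lambda(t))$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:moves} at every step, starting from $f=D(v,\cdot)$. At a clip the substituted polynomial is homogeneous of degree $a+b$ in $t,u$, so one of these variables may be set to $1$. At the end we have a multiple of $\det(\xi_0,\xi_s)^k$, and evaluation at $e_1,e_2$ returns its coefficient.
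\end{proof}

The triangles $\{p,i,q\}$ form a triangulation extending the merged dissection, and $a,b$ are two of the edge multiplicities at the corresponding trivalent vertex of Fraser's web. Thus Proposition~\ref{prop:fraser} is the web-matching duality of \cite[Section 3]{Fraser}, except that we have cut the circle between $2k$ and $1$.

\begin{example}
The color sets in Figure~\ref{fig:example} are $[1,2]$, $[3,4]$, $[5,8]$, $[9,11]$ and $\{12\}$. Merging gives the chords $01,12,02,34$ of weight one and $23$ of weight two. Clipping $1,3,2$ in this order gives $\mu=(1,1,3)$ and
$$\xi_1=(t_1+t_3,\,1),\qquad \xi_2=(t_3,\,1),\qquad \xi_3=(t_2t_3,\,1+t_2).$$
One checks that $\Delta_M(\lambda(t))=t_1t_2t_3^3$.
\end{example}

\section{Counting determinants}\label{secn:upper}

\begin{lemma}\label{lem:product}
For any order of clipping, $\prod_j(\mu_j+1)\le e^{2H(M)}$.
\end{lemma}

\begin{proof}
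A {\sl side} is a pair $p<q$ of colors which are adjacent at some stage of the construction. Its weight at that stage counts the arcs of $M$ with both endpoint colors in $[p,q]$. This follows by induction on the clips, because an arc which has not yet been absorbed into a side keeps its original endpoints. The set of arcs counted by a side is closed under passing to arcs beneath.

The sides form a binary tree, in which each clip joins two children to their parent. Fix an integer $x\ge1$, and let $N(x)$ be the number of $j$ with $\mu_j\ge x$. The sides of weight at least $x$ form a subtree, and $N(x)$ counts its nodes with two children. So $N(x)$ is at most the number of leaves of this subtree.

These leaves count disjoint sets of arcs. Each set contains at least $x$ arcs of height at most $x$: either all of its arcs have such heights, or it contains a chain with heights $1,\dots,x$. Writing $n_h$ for the number of arcs of height $h$, we get $xN(x)\le\sum_{h\le x}n_h$. Hence
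$$\sum_j\ln(\mu_j+1)=\sum_{x\ge1}N(x)\ln\Big(1+\frac1x\Big)\le\sum_hn_h\sum_{x\ge h}\frac1{x^2}\le\sum_h\frac{2n_h}{h}=2H(M),$$
as required.
\end{proof}

\begin{proposition}\label{prop:upper}
There is an identity \eqref{eq:rank} with at most $2k^2e^{2H(M)}$ terms, rational $\gamma_i$ and integral $\lambda^{(i)}$. The terms can be listed in time polynomial in $k$ per term.
\end{proposition}

\begin{proof}
Let $G(t)=D(v,\lambda(t))$, and let $G_d$ be its homogeneous component of degree $d=\sum_j\mu_j$. Taking finite differences of order $\mu_j$ in each $t_j$ kills every monomial of degree $d$ other than $t^\mu$. Thus
$$[t^\mu]G=\sum_{0\le\nu\le\mu}G_d(\nu)\prod_j\frac{(-1)^{\mu_j-\nu_j}}{\nu_j!\,(\mu_j-\nu_j)!}.$$
Since $\deg G\le2k(s-1)<2k^2$, Lagrange interpolation expresses $G_d(\nu)=[z^d]G(z\nu)$ through the values at $z=0,\dots,2k^2-1$. All numbers involved have bit size polynomial in $k$. Now apply Proposition~\ref{prop:fraser} and Lemma~\ref{lem:product}.
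\end{proof}

\section{Triple rainbows}\label{secn:triple}
We give two ways to remove arcs from $M$ by fixing a diagonal block of $v$. After arcs are removed, ``consecutive'' refers to the points which remain.

\begin{lemma}[Deleting an arc]\label{lem:delete}
Let $\alpha=\{i<j\}$ be any arc of $M$, and let $f$ be a multilinear invariant of the other points. Then $c_M(\Delta_{ij}f)=c_{M\setminus\alpha}(f)$.
\end{lemma}

\begin{proof}
We may take $f=\Delta_N$ for a noncrossing matching $N$ of the other points. The claim is clear if no arc of $N$ crosses $\alpha$. Otherwise $N\ne M\setminus\alpha$. Draw the arcs as chords of a circle, and let $\{x,y\}$ be the arc crossing $\alpha$ nearest to $i$. The Pl\"ucker relation gives
$$\Delta_{ij}\Delta_{xy}=\pm\Delta_{ix}\Delta_{jy}\pm\Delta_{iy}\Delta_{jx}.$$
The chord $\{i,x\}$ does not cross $\{j,y\}$. Nor does it cross an arc of $N$, since such an arc would cross $\alpha$ nearer to $i$. We can therefore expand separately on its two sides, and every matching arising from the first term contains $\{i,x\}$. Likewise, every matching arising from the second term contains $\{i,y\}$. None of them is $M$.
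\end{proof}

A {\sl triple rainbow} of size $r$ consists of three rainbows of size $r$, side by side on $6r$ consecutive points. We will spend the outer two in order to control the middle one.

\medskip
{\bf Construction.} Using a companion matrix, choose a rational $r\times r$ matrix $C$ with $\det(I+zC)=\sum_{h=0}^r(-z)^h/(h+1)$. Put
$$v^{(r)}=\begin{pmatrix}I&I&0&C\\0&I&I&I\end{pmatrix},\qquad \psi_r=D(v^{(r)},\cdot).$$
Give the four groups of $r$ columns the vectors $\xi_0,\xi_1,\xi_2,\xi_3$, and write $\delta_{ij}=\det(\xi_i,\xi_j)$. Eliminating the first and third groups shows that $\psi_r$ takes the value
$$\pm\det\begin{pmatrix}\delta_{01}I&\delta_{03}C\\-\delta_{12}I&\delta_{23}I\end{pmatrix}=\pm\det(\delta_{01}\delta_{23}I+\delta_{03}\delta_{12}C).$$
We negate a column of $v^{(r)}$ if necessary, so that this value is
\begin{equation}\label{eq:psi}
\sum_{h=0}^r\frac{(-1)^h}{h+1}\,(\delta_{01}\delta_{23})^{r-h}(\delta_{03}\delta_{12})^h.
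\end{equation}

The following identity is the main step in all of our lower bounds.

\begin{theorem}[Triple rainbow identity]\label{thm:triple}
Suppose $M$ has a triple rainbow of size $r$, and let $M'$ be the matching left after removing it. Regard $\psi_r$ as a function of the endpoints of the two outer rainbows, taken in order. Let $f$ be a multilinear invariant of all other points of $M$.

For $g\in{\rm SU}(2)$, substitute $ge_1$ at the left endpoints and $ge_2$ at the right endpoints of the middle rainbow. Let $\bar f$ be the Haar average of $f$ under this substitution. Then $\bar f$ is an invariant, and
$$c_M(\psi_rf)=c_{M'}(\bar f).$$
\end{theorem}

\begin{proof}
Divide the $6r$ points into consecutive groups $B_1,\dots,B_6$ of size $r$. By Lemma~\ref{lem:moves}(1), we may merge $B_1$, $B_2\cup B_3$, $B_4\cup B_5$ and $B_6$ into four vertices, with vectors $\xi_0,\dots,\xi_3$. Then $\psi_r$ becomes \eqref{eq:psi}, and $f$ becomes a polynomial $f(\xi_1,\xi_2)$ of degree $r$ in each argument. We suppress its dependence on the points of $M'$. Define $f_{mn}$ by
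$$f(p\xi_0+q\xi_3,\ p'\xi_0+q'\xi_3)=\sum_{m,n}f_{mn}\,p^mq^{r-m}(p')^n(q')^{r-n}.$$

The chords $01,12,23$ have weight $r$. Clip vertex $1$ and then vertex $2$. By Lemma~\ref{lem:moves}(2), this amounts to substituting
$$\xi_2=u\xi_0+\xi_3,\qquad \xi_1=t\xi_0+\xi_2=(t+u)\xi_0+\xi_3$$
and taking the coefficient of $t^ru^r$. With $\delta=\delta_{03}$, we have $\delta_{01}=\delta$, $\delta_{12}=t\delta$ and $\delta_{23}=u\delta$. The coefficient is therefore
\begin{align}
&\delta^{2r}\sum_{h=0}^r\frac{(-1)^h}{h+1}\,[t^{r-h}u^h]\sum_{m+n=r}f_{mn}(t+u)^mu^n\notag\\
&\qquad=\delta^{2r}\int_0^1\sum_{m+n=r}f_{mn}(1-y)^m(-y)^n\,dy.\label{eq:integral}
\end{align}

We now identify this integral. For a $2\times2$ matrix $\gamma$, let $\phi(\gamma)$ be the Haar average of $f(\gamma ge_1,\gamma ge_2)$. This polynomial is homogeneous of degree $2r$ in $\gamma$. It equals $\bar f$ on ${\rm SU}(2)$, hence on the Zariski closure ${\rm SL}_2$. So $\phi(\gamma)=\det(\gamma)^r\bar f$. Together with the invariance of $f$, this shows that $\bar f$ is invariant.

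Take $\gamma$ with columns $\xi_0,\xi_3$, and write $ge_1=(a,b)$ and $ge_2=(-\bar b,\bar a)$. Then
$$\delta^r\bar f=\sum_{m,n}f_{mn}\ \EE\big[a^mb^{r-m}(-\bar b)^n\bar a^{\,r-n}\big].$$
Averaging over the phases of $a$ and $b$ leaves only the terms with $m+n=r$. Since $y=|b|^2$ is uniform on $[0,1]$, the right side is the integral in \eqref{eq:integral}.

Thus \eqref{eq:integral} equals $\delta^{3r}\bar f$. The remaining dissection is $M'$ together with a chord of weight $3r$ between the adjacent vertices $0$ and $3$. Such a chord crosses nothing, so the coefficient of this dissection in $\delta^{3r}\bar f$ is $c_{M'}(\bar f)$.
\end{proof}

\begin{example}
Let $M=\{12,34,56,78\}$ and $r=1$, so that $\psi_1=\Delta_{12}\Delta_{56}-\frac12\Delta_{16}\Delta_{25}$. For $f=\Delta_{38}\Delta_{47}$ we have $\bar f=-\frac12\Delta_{78}$. Straightening confirms that $\Delta_M$ has coefficient $0$ in $\Delta_{12}\Delta_{56}f$ and coefficient $1$ in $\Delta_{16}\Delta_{25}f$.
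\end{example}

\section{Dismantling a matching}\label{secn:dismantle}

\begin{definition}[Dismantlings]
A {\sl dismantling} of $M$ is a sequence of moves which reduces $M$ to the empty matching. Each move either deletes one arc or removes a triple rainbow. The latter is a {\sl triple move}, and its size is the size of that triple rainbow. The {\sl live points} are the endpoints of the middle rainbows of the triple moves.
\end{definition}

By deleting arcs first, we can replace a triple move by a smaller one or omit it. The other triple moves are unaffected.

\begin{proposition}\label{prop:average}
Fix a dismantling of $M$. Choose independent Haar elements $g_j\in{\rm SU}(2)$, one for each triple move. Assign $g_je_1$ and $g_je_2$ to the left and right endpoints of the $j$th middle rainbow. There is a multilinear invariant $\Psi$ of the non-live points such that
$$c_M(\Psi f)=\EE f$$
for every multilinear invariant $f$ of the live points. Moreover, $\Psi=D(v^0,\cdot)$ for a rational matrix $v^0$ computable in polynomial time.
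\end{proposition}

\begin{proof}
Let $\Psi$ have a factor $\Delta_{ij}$ for each deleted arc and a factor $\psi_r$ for each triple move of size $r$. Apply Lemma~\ref{lem:delete} and Theorem~\ref{thm:triple} in the order of the moves. The last assertion follows from Remark~\ref{rmk:sums}, after negating a column if necessary.
\end{proof}

Large and small triple moves must be found in the same matching, often with the small ones nested inside the large ones. We do this by working at widely separated heights.

\begin{proposition}\label{prop:dismantle}
Put $r_j=2^{9^j}-1$ for $j\ge0$. In polynomial time one can find integers $Q_j\ge0$ and a dismantling of $M$ whose triple moves consist of $4Q_j$ moves of size $r_j$ for each $j$, such that
$$\sum_j9^jQ_j\ \ge\ \frac{H(M)}{648}-2\log_2(k+1).$$
\end{proposition}

\begin{proof}
{\sl Layers.} Set $x_{-1}=0$ and $x_j=x_{j-1}+4^jr_j$. Then $x_0=1$ and $x_j\le2^{2j+1}r_j\le2^{2\cdot9^j}$. Let $J$ be maximal with $x_J\le k$, so that $9^J\le\log_2(k+1)$. All sums below run over $0\le j\le J$. The $j$th {\sl layer} is the set of heights in $(x_{j-1},x_j]$. Divide it into $4^j$ {\sl windows} of $r_j$ consecutive heights.

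Again let $n_h$ count the arcs of height $h$. Arcs of equal height span disjoint intervals, and an arc of height $h+1$ has one of height $h$ beneath it. So $n_h$ is weakly decreasing. Using $\sum_{h<x}1/h\le\log_2x$, we obtain
\begin{equation}\label{eq:layers}
H(M)\le\sum_jn_{x_j}\sum_{x_j\le h<x_{j+1}}\frac1h\le18\sum_j9^jn_{x_j}.
\end{equation}

{\sl Blocks.} For each arc of height $x_j$, fix a nested chain which starts with this arc and has one arc of every height in layer $j$. The arcs of a chain with heights in one window form a {\sl block}. The two {\sl flanks} of a block are the interval spanned by its left endpoints and the interval spanned by its right endpoints. Within a layer, the flanks of distinct blocks are disjoint. No endpoint of an arc lies beneath an arc of smaller height. Hence a chain is either contained in, or disjoint from, any given flank of a higher layer.

Choose one window uniformly at random in each layer, and select the corresponding block of every chain. Discard a selected block if its chain lies in a flank of a selected block of a higher layer. For a fixed chain and a fixed higher layer $i$, at most one of the $4^i$ windows causes this. So the chain loses its block with probability at most $\sum_{i\ge1}4^{-i}=1/3$. Let $N_j$ count the surviving blocks in layer $j$. By \eqref{eq:layers}, some choice of windows gives
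\begin{equation}\label{eq:blocks}
\sum_j9^jN_j\ge\frac23\sum_j9^jn_{x_j}\ge\frac{H(M)}{27}.
\end{equation}
There are only $2^{J(J+1)}\le2^{9^J}\le k+1$ choices, so we can try them all.

{\sl Moves.} Delete all arcs outside the surviving blocks. Now the left endpoints of each block are consecutive, and so are its right endpoints. We remove the layers in increasing order. Once the layers below $j$ are gone, the blocks of layer $j$ are rainbows of size $r_j$. Put $N_{>j}=\sum_{i>j}N_i$. The endpoints of higher blocks form at most $2N_{>j}$ intervals, so these rainbows fall into at most $2N_{>j}+1$ runs of adjacent rainbows.

Split each run into triples, leaving at most two rainbows over. Set aside at most three triples so that the number remaining is a multiple $4Q_j$ of four. Remove these by triple moves, and delete the other arcs of the layer. We have
$$Q_j\ge\frac14\Big(\frac{N_j-2(2N_{>j}+1)}3-3\Big)=\frac{N_j-4N_{>j}-11}{12}.$$
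Since $\sum_{j<i}9^j\le9^i/8$, summing gives
$$\sum_j9^jQ_j\ge\frac1{24}\sum_j9^jN_j-\frac{11}{12}\cdot\frac98\cdot9^J.$$
The claim now follows from \eqref{eq:blocks}.
\end{proof}

\section{Permanents as immanants}\label{secn:permanents}
By a {\sl formula} we mean an expression built from variables and rational constants by addition and multiplication, without reusing subexpressions. A {\sl random projection} is the orthogonal projection of $\CC^2$ onto the line through $ge_1$, for Haar-distributed $g\in{\rm SU}(2)$. Its kernel is spanned by $ge_2$. The linearization in the next proof is a standard form of the universality of the determinant, which goes back to Valiant \cite{ValiantAlg}.

\begin{proposition}\label{prop:formulas}
Suppose we are given a dismantling of $M$ with triple moves of sizes $\ell_1,\dots,\ell_m$. Let $E$ be an $n\times n$ matrix of formulas in noncommuting variables $P_1,\dots,P_m$, in which $P_j$ occurs at most $\ell_j$ times in total. In polynomial time one can find a rational matrix $v$ with
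$$F_M(v)=\EE\det E(P_1,\dots,P_m).$$
Here the $P_j$ are independent random projections, and the determinant is that of a complex $2n\times2n$ matrix.
\end{proposition}

\begin{proof}
Shrinking or omitting triple moves, we may assume that $P_j$ occurs exactly $\ell_j$ times. Let $K=\sum\ell_j$, and let $Y$ be the $K\times K$ diagonal matrix which lists the occurrences of variables in a suitable order. We claim that
$$E=Z+CY(I-UY)^{-1}B$$
for rational matrices $Z,C,U,B$ with $U$ strictly upper triangular. This is clear for a constant or a single variable. For a sum of two such expressions, take $U$ block diagonal, concatenate the $C$'s and the $B$'s, and add the $Z$'s. For a product, take
$$Z=Z_1Z_2,\quad C=(C_1\ \ Z_1C_2),\quad U=\begin{pmatrix}U_1&B_1C_2\\0&U_2\end{pmatrix},\quad B=\begin{pmatrix}B_1Z_2\\B_2\end{pmatrix}.$$
The claim follows, since $E$ is the sum of its entries times matrix units.

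Now substitute $2\times2$ matrices for the variables, treating constants as scalar matrices. As $\det(I-UY)=1$, a Schur complement gives
$$\det E=\det\begin{pmatrix}I-UY&-B\\CY&Z\end{pmatrix}.$$
The last $n$ block columns come from a rational $(K+n)\times n$ matrix. If its rank is less than $n$, then $\det E=0$ and we take $v=0$. Otherwise, rational row operations give $\det E=\theta\det(W+W'Y)$, with $\theta\in\mathbb{Q}$ and rational $K\times K$ matrices $W,W'$.

If the $i$th entry of $Y$ is $P_j$, multiply the $i$th block column on the right by $g_j$. This does not change the determinant. The two resulting columns are
$$(w_i+w_i')\otimes g_je_1\qquad\text{and}\qquad w_i\otimes g_je_2,$$
where $w_i,w_i'$ are the $i$th columns of $W,W'$. Assign to this occurrence its own arc of the $j$th middle rainbow, and place $w_i+w_i'$ and $w_i$ at the left and right endpoints of that arc. We obtain a $K\times2K$ matrix $w$ on the live points with $\det E=\pm\theta D(w,\lambda)$, where $\lambda$ is the assignment in Proposition~\ref{prop:average}.

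Let $v$ be the direct sum of $v^0$ and $w$, with the columns in their assigned positions. By Proposition~\ref{prop:average} and Remark~\ref{rmk:sums}, $\EE\det E=\pm\theta F_M(v)$ with a known sign. Rescaling one column of $v$ absorbs this factor.
\end{proof}

Two random projections produce one commuting variable.

\begin{corollary}\label{cor:scalars}
Let $f(y_1,\dots,y_n)$ be given by a formula in which $y_j$ occurs at most $d_j$ times. Let $L_j$ be a rational linear functional on polynomials in $y_j$ of degree at most $d_j$. Suppose we are given a dismantling of $M$ with $2n+1$ designated triple moves: two of size at least $4d_j$ for each $j$, and one more. In polynomial time one can find a rational matrix $v$ with
$$F_M(v)=(L_1\otimes\cdots\otimes L_n)(f).$$
\end{corollary}

\begin{proof}
The Hilbert matrix is invertible, so there is a rational polynomial $\omega_j$ of degree at most $d_j$ such that $L_j(q)=\int_0^1q\,\omega_j$ whenever $\deg q\le d_j$. By Horner's rule, $\hat f=f\prod_j\omega_j(y_j)$ has a formula with at most $2d_j$ occurrences of $y_j$. We must compute the integral of $\hat f$ over $[0,1]^n$.

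For independent random projections $P,P'$, the matrix $P-P'$ has trace zero, and
$$(P-P')^2=(1-\operatorname{tr}PP')\,I.$$
The number $\operatorname{tr}PP'$ is the squared modulus of the inner product of two random unit vectors, so it is uniform on $[0,1]$. Substitute $(P_j-P_j')^2$ for $y_j$, which uses each of $P_j,P_j'$ at most $4d_j$ times. With one further projection $P_0$, put $E=1+(\hat f-1)P_0$. Since $\hat f$ evaluates to a scalar and $P_0$ has rank one, $\det E=\hat f$. Apply Proposition~\ref{prop:formulas}.
\end{proof}

Define the {\sl capacity} of $M$ to be
$$\kappa(M)=\frac{H(M)}{2600}-\log_2(k+1).$$

\begin{theorem}\label{thm:permanent}
Given $M$ and a square rational matrix $A=(a_{ij})$ with at most $\kappa(M)$ nonzero entries, one can find in polynomial time a rational matrix $v$ with $F_M(v)=\per A$.
\end{theorem}

\begin{proof}
We may assume $A\ne0$. Take the dismantling from Proposition~\ref{prop:dismantle}, and group its triple moves into quadruples of equal size. Put $\Sigma=\sum_j9^jQ_j$. The matrix $A$ has at most $\Sigma/4$ nonzero entries.

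{\sl Case 1: $Q_0\ge\Sigma/4$.} We use a variant of the Godsil--Gutman estimator \cite{GG} and its quaternionic form \cite{CRS}. For a random projection $P$, the reflection $R=2P-1$ has determinant $-1$ and has the same distribution as $-R$. Give each nonzero entry its own quadruple of moves of size one, and use three of them to form
$$E_{ij}=\frac{a_{ij}+1}2\,R'R''+\frac{a_{ij}-1}2\,R.$$
Set $E_{ij}=0$ for the other entries. The cross term in $\det E_{ij}$ is odd in $R$, so
$$\EE\det E_{ij}=\frac{(a_{ij}+1)^2-(a_{ij}-1)^2}4=a_{ij}.$$
The blocks $E_{ij}$ are independent and symmetrically distributed. Hence a term in the expansion of $\det E$ has mean zero unless it takes either zero or two entries from every block. The remaining terms sum to $\sum_w\prod_i\det E_{i,w(i)}$, with $w$ ranging over permutations. Therefore $\EE\det E=\per A$, and Proposition~\ref{prop:formulas} applies.

{\sl Case 2: $Q_0<\Sigma/4$.} Attach an independent uniform sign $\sigma_{ij}\in\{\pm1\}$ to each nonzero entry. With all sums restricted to nonzero entries, we have
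\begin{equation}\label{eq:signs}
\per A=\EE\Big[\prod_i\Big(\sum_ja_{ij}\sigma_{ij}\Big)\prod_j\Big(\sum_i\sigma_{ij}\Big)\Big].
\end{equation}
Indeed, a term survives exactly when the entries chosen from the rows are those chosen from the columns. Each sign occurs twice in this formula.

Since $\sum_{j\ge1}9^jQ_j/3>\Sigma/4$, we can distribute the signs among the quadruples with $j\ge1$ so that a quadruple of size $r_j$ receives at most $b=9^j/3$ of them. Introduce one variable $y$ for each such quadruple, with the functional
$$L(q)=2^{-b}\sum_{y=0}^{2^b-1}q(y).$$
Replace its $i$th sign by the polynomial in $y$ of degree less than $2^b$ whose value at each $y\in\{0,\dots,2^b-1\}$ is $-1$ raised to the $i$th binary digit of $y$. Applying all the functionals $L$ then computes the expectation \eqref{eq:signs}.

By Horner's rule, $y$ occurs at most $d=2b(2^b-1)$ times. As $b\ge3$, we have $8b\le4^b$, and so $4d\le2^{3b}-1=r_j$. In particular, the formula has polynomial size. Each quadruple supplies the two moves needed for its variable and has moves to spare, so Corollary~\ref{cor:scalars} applies.
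\end{proof}

\section{Classification}\label{secn:classification}
It remains to pass from $F_M$ back to immanants of square matrices.

\begin{lemma}\label{lem:queries}
For rational $v$, one can compute $F_M(v)$ in polynomial time from at most $(k+1)^2$ values of $\Imm_M$ on totally positive integer matrices.
\end{lemma}

\begin{proof}
Write $v=(v'\,|\,v'')$ with square blocks. The polynomial $F_M(v'+zI\,|\,v'')$ has degree at most $k$ in $z$. At least $k+1$ of the integers $z\in[0,2k]$ make $v'+zI$ invertible, and for these
$$F_M(v'+zI\,|\,v'')=\det(v'+zI)^2\,F_M\big(I\,|\,(v'+zI)^{-1}v''\big).$$
By \eqref{eq:immF} and interpolation, $k+1$ values $\Imm_M(X)$ suffice. By homogeneity we may take each $X$ to be integral.

Let $X_0=(i^{\,j})_{i,j\in[k]}$, a totally positive Vandermonde matrix. Every minor of $X+zX_0$ is a polynomial in $z$ with positive leading coefficient and with integer coefficients of polynomial bit size. So $X+zX_0$ is totally positive for all $z$ beyond a bound of polynomial bit size. Interpolating from $k+1$ such integers recovers $\Imm_M(X)$.
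\end{proof}

We can now prove the three main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The algorithm is Proposition~\ref{prop:upper} combined with \eqref{eq:immF}.

For the lower bounds we use the linear size of the reduction from satisfiability to the permanent \cite{Valiant,DHMTW}. Precisely, there is a constant $C_0$ such that a 3-CNF formula with $n$ clauses can be converted in polynomial time into an integer matrix with at most $C_0n$ nonzero entries, whose permanent is nonzero exactly when the formula is satisfiable. Suppose $\kappa(M)\ge C_0n$. Then Theorem~\ref{thm:permanent} and Lemma~\ref{lem:queries} decide satisfiability in time $k^{O(1)}$, using queries to $\Imm_M$ on totally positive integer matrices of bit size $k^{O(1)}$.

(1) Given $n$, find the least $k$ with $\kappa(M_k)\ge C_0n$. We have $\kappa(M_{k-1})<C_0n$, while $\kappa(M_k)/\log k\to\infty$. Hence $\log k=o(n)$. A polynomial-time algorithm for the family would thus decide satisfiability in time $2^{o(n)}$.

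(2) Pass to a subsequence on which $H(M_k)/\log k\to\infty$, and put $n=\lfloor\kappa(M_k)/C_0\rfloor$. Along it, $n\to\infty$ and $\log k=o(n)$, and eventually $H(M_k)\le3000C_0n$. An algorithm with the stated running time, with $M_k$ as advice, decides satisfiability for $n$ clauses in time $T=2^{3000C_0cn+o(n)}$. This gives circuits of size $O(T^2)$, which contradicts circuit ETH if $c<\epsilon/(6000C_0)$.

(3) Given an $n\times n$ matrix with entries in $\{0,1\}$, there is a $k=n^{O(1)}$ with $\kappa(M_k)\ge n^2$. Theorem~\ref{thm:permanent} and Lemma~\ref{lem:queries} then compute its permanent, which is $\#{\rm P}$-hard \cite{Valiant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Counting the $q$-cliques of a simple graph on $[n]$ is $\#{\rm W}[1]$-complete with parameter $q$ \cite{FlumGrohe}. Let $q\ge2$, and take variables $y_{ij}$ for distinct $i,j\in[q]$. The number of cliques, multiplied by $q!$, is the coefficient of $\prod_{i\ne j}y_{ij}^{\,n}$ in
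$$\prod_{i<j}\Big(\sum_{(a,b)}y_{ij}^{\,a}\,y_{ji}^{\,b}\Big)\ \prod_i\Big(\sum_{a\in[n]}\prod_{j\ne i}y_{ij}^{\,n-a}\Big),$$
where $(a,b)$ ranges over ordered pairs of adjacent vertices. With the powers written out, each variable occurs at most $2n^3$ times.

By Corollary~\ref{cor:scalars}, it suffices to have $2q^2$ triple moves of size $8n^3$. Take $k=2^{6q^2}(8n^3)^2$. The number of rainbows in $R_k$ is between $6q^2$ and $\sqrt k$, so each has size at least $8n^3$, and the required dismantling exists. By Lemma~\ref{lem:queries}, a polynomial-time algorithm for $\Imm_{R_k}$ would count $q$-cliques in time $2^{O(q^2)}n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, suppose that \eqref{eq:rank} holds. By Remark~\ref{rmk:sums}, the functional $c_M$ on multilinear invariants is a linear combination of $N$ point evaluations.

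Take the dismantling from Proposition~\ref{prop:dismantle} and the invariant $\Psi$ from Proposition~\ref{prop:average}. Let $f'$ and $f''$ range over the multilinear invariants of the left and the right endpoints of the middle rainbows, respectively. Each point evaluation contributes a form of rank at most one to the bilinear form
$$\beta(f',f'')=c_M(\Psi f'f'')=\EE[f'f''].$$
So $\beta$ has rank at most $N$.

Introduce one vector $\xi_j$ for each triple move. Let $\mathcal V$ be the space of invariants of these vectors which have real coefficients and are homogeneous in $\xi_j$ of degree equal to the size of the $j$th move. By polarization, every element of $\mathcal V$ is the restriction of some $f'$, and also of some $f''$. Now take $\xi_j=g_je_1$. The vector $g_je_2$ is obtained from the complex conjugate $\bar\xi_j$ by applying the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in{\rm SL}_2$. Hence $\beta$ induces on $\mathcal V$ the form
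$$(h',h'')\mapsto\EE\big[h'(\xi)\,\overline{h''(\xi)}\big],$$
which is positive definite. It follows that $N\ge\dim\mathcal V$.

Four vectors of degree $r$ have the $r+1$ linearly independent invariants $(\Delta_{12}\Delta_{34})^a(\Delta_{14}\Delta_{23})^{r-a}$, for $0\le a\le r$. Taking products over the quadruples of moves, we get
$$N\ge\prod_j(r_j+1)^{Q_j}=2^{\sum_j9^jQ_j}\ge(k+1)^{-2}\,2^{H(M)/648},$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burgisser} P.~B\"urgisser, {\sl The computational complexity of immanants}, SIAM J. Comput. 30 (2000).

\bibitem{CRS} S.~Chien, L.~Rasmussen and A.~Sinclair, {\sl Clifford algebras and approximating the permanent}, J. Comput. System Sci. 67 (2003).

\bibitem{TL} {\sl Computational complexity of Temperley--Lieb immanants}, preprint, arXiv:2612.47933.

\bibitem{Curticapean} R.~Curticapean, {\sl A full complexity dichotomy for immanant families}, Proc. 53rd ACM Symposium on Theory of Computing (2021).

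\bibitem{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman and M.~Wahl\'en, {\sl Exponential time complexity of the permanent and the Tutte polynomial}, ACM Trans. Algorithms 10 (2014).

\bibitem{FlumGrohe} J.~Flum and M.~Grohe, {\sl The parameterized complexity of counting problems}, SIAM J. Comput. 33 (2004).

\bibitem{Fraser} C.~Fraser, {\sl Webs and canonical bases in degree two}, Comb. Theory 3 (2023).

\bibitem{FLL} C.~Fraser, T.~Lam and I.~Le, {\sl From dimers to webs}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{FK} I.~Frenkel and M.~Khovanov, {\sl Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).

\bibitem{GG} C.~Godsil and I.~Gutman, {\sl On the matching polynomial of a graph}, in Algebraic Methods in Graph Theory, North-Holland, 1981.

\bibitem{Hartmann} W.~Hartmann, {\sl On the complexity of immanants}, Linear and Multilinear Algebra 18 (1985).

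\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane, {\sl Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001).

\bibitem{KW} R.~Kenyon and D.~Wilson, {\sl Combinatorics of tripartite boundary connections for trees and dimers}, Electron. J. Combin. 16 (2009).

\bibitem{KungRota} J.~Kung and G.-C.~Rota, {\sl The invariant theory of binary forms}, Bull. Amer. Math. Soc. 10 (1984).

\bibitem{RS} B.~Rhoades and M.~Skandera, {\sl Temperley--Lieb immanants}, Ann. Comb. 9 (2005).

\bibitem{ValiantAlg} L.~Valiant, {\sl Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979).

\bibitem{Valiant} L.~Valiant, {\sl The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979).

\end{thebibliography}

\end{document}
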